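\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W^s_{\rm loc}(S)}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{Optimal regularity of superstable manifolds of invariant circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a dominant holomorphic self-map of a complex manifold that preserves an embedded projective line, acts on it by $z\mapsto z^b$, and is transversally superattracting of degree $a$. Kaschner and Roeder showed that the local stable manifold of the unit circle is real analytic if $a\ge b$. We prove that it is always Gevrey of order $\max\{1,\log b/\log a\}$, and that this order is optimal for all $a$, $b$ and in all dimensions. Under a nondegeneracy condition that holds automatically on surfaces, the stable manifold is either real analytic or nowhere of smaller Gevrey order. On surfaces we decide between the two cases: it is real analytic if and only if, for every $j$, the Jacobian of $f^j$ vanishes to order at least $b^j-1$ at both superattracting fixed points of the line.
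\end{abstract}

\maketitle

\section{Introduction.}

Let $N$ be a connected complex manifold of dimension $n\ge2$, and let $f\colon N\to N$ be a holomorphic map whose Jacobian is not identically zero. Suppose that $f$ preserves an embedded projective line $L$ and acts on it by $z\mapsto z^b$, with $b\geq2$. Let $a$ be the largest integer such that functions vanishing on $L$ pull back to functions vanishing to order at least $a$ on $L$. We assume $a\ge2$, so that $L$ is transversally superattracting of degree $a$. A meromorphic self-map of a compact manifold that has these properties near $L$ is covered by restricting to a forward invariant neighborhood.

The circle $S=\{|z|=1\}\subset L$ is a hyperbolic set, and its local stable manifold $\W$ is a real hypersurface. Statements about $\W$ refer to a sufficiently small neighborhood of $S$. Kaschner and Roeder \cite[Theorems A and A$'$]{KR} proved that $\W$ is real analytic when $a\ge b$, and gave two examples with $a<b$ in which it is not. We study its regularity for all $a$ and $b$.

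A smooth function is \emph{Gevrey of order} $s\ge1$ if locally $|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|!^s$ for all $\alpha$. A hypersurface is Gevrey of order $s$ if it is locally the graph of such a function. Order $1$ means real analytic. Put
\[
s_0=\max\{1,\ \log b/\log a\}.
\]

\begin{thmA}
The hypersurface $\W$ is Gevrey of order $s_0$.
\end{thmA}

The case $a\ge b$ is the theorem of \cite{KR}. For every $n$, $a$ and $b$ the order $s_0$ is best possible (\S\ref{sharp}). In fact it can rarely be improved at all without reaching analyticity. The transverse terms of degree $a$ of $f$ define a homogeneous polynomial map from the normal space of $L$ at $x$ to the normal space at $f(x)$. Call $f$ \emph{nondegenerate at $x$} if this map is dominant. When $n=2$, this holds at all but finitely many points of $L$.

\begin{thmB}
Suppose that $a<b$ and that $f$ is nondegenerate at some point of $L$. Then exactly one of the following holds.
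\begin{itemize}
\item[(i)] $\W$ is real analytic. Moreover, after finitely many point blow-ups over $0$ and $\infty$, there is a holomorphic map $\varphi$ from a neighborhood of the proper transform of $L$ to $\PP^1$, with $\varphi|L=z$ and with $\varphi\circ f=\varphi^b$ near $L\setminus\{0,\infty\}$. No blow-up is needed over a point where $f$ is nondegenerate.
\item[(ii)] There is no point near which $\W$ is Gevrey of an order smaller than $\log b/\log a$.
\end{itemize}
\end{thmB}

On surfaces, orders of vanishing at the two fixed points determine which case occurs. For $p\in\{0,\infty\}$, let $c(f^j,p)$ be the lowest degree in the Taylor series of $f^j$ in coordinates centered at $p$, and let $c_\infty(p)=\lim_j c(f^j,p)^{1/j}$.

\begin{thmC}
Let $n=2$, with $a,b\ge2$ arbitrary. The following are equivalent.
\begin{itemize}
\item[(i)] $\W$ is real analytic.
\item[(ii)] $\ord_p\det Df^j\ge b^j-1$ for all $j\ge1$ and both $p\in\{0,\infty\}$.
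\item[(iii)] For each $p\in\{0,\infty\}$, either $c_\infty(p)=b$, or there is an irreducible germ of curve $D\ne L$ at $p$ with $f^*D=bD$.
\end{itemize}
If these conditions fail, then $a<b$ and the best Gevrey order of $\W$ is $\log b/\log a$ at every point.
\end{thmC}

Our results are less complete when $n\ge3$. We do not know whether condition (ii) of Theorem C then characterizes analyticity for nondegenerate maps. For maps that are degenerate along all of $L$, the conclusions of Theorems B and C can fail (\S\ref{sharp}), and we do not characterize analyticity.

One of the two examples in \cite{KR} is the Migdal--Kadanoff renormalization map, for which $a=2$ and $b=4$. Bleher, Lyubich and Roeder \cite{BLR} proved that its stable manifold is $C^\infty$, and \cite[Theorem B]{KR} shows that it is nowhere real analytic. By Theorem C its exact Gevrey order is $2$. We know of no earlier general result on Gevrey regularity, or criterion for analyticity, when $a<b$.

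We use several ideas from earlier work. The co-dimension 1 B\"ottcher function $\varphi$ and its telescoping construction come from \cite{KR}, where the technique is credited to Hubbard. Here $\varphi$ is treated as a formal series along $L$. The rate $c_\infty$ and the growth of $\ord_p\det Df^j$ were studied, and related to invariant curves, by Favre and Jonsson \cite{FJ1,FJ2}. The equivalence of (ii) and (iii) in Theorem C is in the spirit of their work, and we use their eigenvaluation theorem. Superattracting germs with a totally invariant curve are studied by non-Archimedean methods in \cite{DFR}. In \S\ref{necessity} we go in the opposite direction, starting from a semi-conjugacy known only in a cusp around $L$. That step is analogous to Inou's extension theorem for local conjugacies in one variable \cite{Inou}.

In \S\ref{secA} we bound the poles of the coefficients of $\varphi$ and deduce Theorem A. In \S\ref{secB} we show that any better regularity forces the orders of these poles to grow at most linearly, which gives Theorem B. In \S\ref{secC} we prove that on surfaces linear growth is equivalent to the Jacobian condition. Examples follow in \S\ref{examples}, and a consequence for the Ising model in \S\ref{physics}.

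\section{Proof of Theorem A.}\label{secA}

A Stein submanifold has a neighborhood biholomorphic to a neighborhood of the zero section of its normal bundle \cite{DG,Siu}, and vector bundles over $\C$ are trivial. So there are coordinates $(z,w)\in\C\times\C^{n-1}$ near $L\setminus\{\infty\}$ in which $L=\{w=0\}$ and
\begin{equation}\label{form}
f=(f_1,F),\qquad f_1=z^b+O(|w|),\qquad F=O(|w|^a).
\end{equation}
We fix a second such chart near $L\setminus\{0\}$, whose first coordinate is $1/z$ on $L$. The transition map need not be linear in $w$. Everything done in the first chart applies equally in the second.

\subsection{Hyperbolic theory.}

We need the following form of the stable manifold theorem; see \cite[\S2.1]{KR}. The local stable manifolds of the points $\zeta\in S$ are graphs $z=H_\zeta(w)$ of uniformly bounded holomorphic functions on a fixed ball, with $H_\zeta(0)=\zeta$. They are pairwise disjoint and their union is $\W$. The map $f$ sends the graph of $H_\zeta$ into the graph of $H_{\zeta^b}$.

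\subsection{The formal B\"ottcher function.}

Let $L^*=L\setminus\{0,\infty\}$. A \emph{formal function} along $L^*$ is a formal power series in $w$ with coefficients holomorphic on $\C^*$. These are the sections of the completion of the structure sheaf along $L^*$, so the notion does not depend on the chart.

A formal function equal to $z$ on $L^*$ has the form $\varphi=ze^\psi$ with $\psi=O(|w|)$. With $g=\log(f_1/z^b)$, the equation $\varphi\circ f=\varphi^b$ becomes $b\psi=g+\psi\circ f$. Composition with $f$ multiplies the order in $w$ by at least $a$, so this equation has the unique solution
\begin{equation}\label{psi}
\psi=\sum_{j\ge0}b^{-j-1}\,g\circ f^j .
\end{equation}
By uniqueness, the same construction in the second chart produces $1/\varphi$.

For $\zeta\in\C^*$, the formal hypersurface $\{\varphi=\zeta\}$ at $(\zeta,0)$ will be called the \emph{leaf} through $\zeta$. It is a formal graph
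\[
z=h(\zeta,w)=\zeta+\sum_{k\ge1}h_k(\zeta,w),
\]
where $h_k$ is holomorphic in $\zeta\in\C^*$ and homogeneous of degree $k$ in $w$. The leaves are invariant:
\begin{equation}\label{inv}
h\big(\zeta^b,F(h(\zeta,w),w)\big)=f_1(h(\zeta,w),w).
\end{equation}

\begin{lemma}\label{leaves}
For $\zeta\in S$, the series $h(\zeta,\cdot)$ is the Taylor series of $H_\zeta$.
\end{lemma}

\begin{proof}
The formal series $u_\zeta(w)=\log(\varphi(H_\zeta(w),w)/\zeta)$ has no constant term and satisfies $bu_\zeta(w)=u_{\zeta^b}(F(H_\zeta(w),w))$. Iterating, its order is at least $a^j$ for every $j$, so $u_\zeta=0$.
\end{proof}

The coefficients of $\psi$ are meromorphic at $z=0$, so $\psi$ belongs to $\C((z))[[w]]$. For $t>0$ and $u=\sum u_{i,\alpha}z^iw^\alpha$ in this ring, put
\[
\nu_t(u)=\inf\{i+t|\alpha| : u_{i,\alpha}\neq0\},\qquad \RR_t=\{u:\nu_t(u)\ge0\}.
\]
The ring $\RR_t$ increases with $t$ and is closed under $w$-adic limits. We say that $u\in\RR_t$ \emph{up to degree $k$} if the sum of its terms of degree at most $k$ in $w$ lies in $\RR_t$. We use the same notation for series in $(\zeta,w)$. With $\eta=\log(h/\zeta)$ we have $\eta=-\psi(\zeta e^\eta,w)$ and $\psi=-\eta(ze^\psi,w)$. Induction on $k$ therefore gives
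\begin{equation}\label{inverse}
\psi\in\RR_t\text{ up to degree }k\iff h/\zeta\in\RR_t\text{ up to degree }k.
\end{equation}

Let $d_k\ge0$ be the order of the pole of $h_k$ at $\zeta=0$. We call $f$ \emph{tame at $0$} if $d_k=O(k)$. By (\ref{inverse}), this means that $\psi\in\RR_t$ for some $t$. Tameness at $\infty$ is defined using the second chart.

\begin{lemma}\label{poles}
For all $k\geq1$ we have $d_k\le bk^{s_0}$.
\end{lemma}

\begin{proof}
By (\ref{form}), the series $g$ and $(f_1/z^b)^{\pm1}$ lie in $\RR_b$. Hence for $t\ge b$,
\begin{equation}\label{weight}
\nu_t\big((z^iw^\alpha)\circ f\big)\ge bi+at|\alpha|.
\end{equation}
Put $\kappa=\max\{1,b/a\}=a^{s_0-1}$. By (\ref{weight}), $f^*\RR_t\subset\RR_{\kappa t}$ for $t\ge b$, so $g\circ f^j\in\RR_{b\kappa^j}$. Only the terms of (\ref{psi}) with $a^j\le k$ contribute up to degree $k$, and for these $\kappa^j\le k^{s_0-1}$. Now apply (\ref{inverse}) with $t=bk^{s_0-1}$.
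\end{proof}

\subsection{Completing the proof of Theorem A.}

Write $\|h_k(\zeta)\|=\max_{|w|\le1}|h_k(\zeta,w)|$. By Lemma \ref{leaves} and Cauchy's estimates, there is $C_0\ge1$ with $\|h_k\|\le C_0^k$ on $S$. The maximum principle applied to $\zeta^{d_k}h_k$ gives
\begin{equation}\label{bern}
\|h_k(\zeta)\|\le C_0^k|\zeta|^{-d_k}\qquad(0<|\zeta|\le1).
\end{equation}
Theorem A follows from Lemma \ref{poles} and the next proposition.

\begin{proposition}\label{gevrey}
Let $s\ge1$, and suppose that $d_k\le Mk^s$ for all $k$, in both charts. Then for small $r_0>0$, the map $(\theta,w)\mapsto(h(e^{i\theta},w),w)$ is a Gevrey embedding of order $s$ of $(\mathbb R/2\pi\mathbb Z)\times\{|w|<r_0\}$ onto $\W$.
\end{proposition}

\begin{proof}
We claim that there is $C$, independent of $k$, such that
\begin{equation}\label{annulus}
\|h_k(\zeta)\|\le C^k\quad\text{whenever}\quad\big|\log|\zeta|\big|\le k^{1-s}.
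\end{equation}
For such $\zeta$ with $|\zeta|\le1$, (\ref{bern}) gives $\|h_l(\zeta)\|\le(C_0e^M)^l$ for all $l\le k$.

For such $\zeta$ with $|\zeta|\ge1$, the same bounds hold in the second chart. Truncating the leaf there at degree $k$, we obtain graphs of uniformly bounded holomorphic functions over a ball independent of $k$ and $\zeta$. These graphs are uniformly transverse to $L$, and the transition map is biholomorphic near the compact annulus $\{1\le|z|\le e\}\subset L$. By the inverse function theorem, they are also graphs of uniformly bounded functions in the first chart, over a fixed smaller ball. They agree with the leaves up to degree $k$, so Cauchy's estimates give (\ref{annulus}).

By (\ref{annulus}), Cauchy's estimates in $\theta$, and the inequality $k^q\le q!\,e^k$,
\[
\|\partial_\theta^qh_k(e^{i\theta})\|\le C^kq!\,k^{(s-1)q}\le(Ce^{s-1})^kq!^s .
\]
Summing over $k$ gives $|\partial^q_\theta h(e^{i\theta},w)|\le 2\,q!^s$ on a small ball in $w$. Cauchy's estimates in $w$ then bound the mixed derivatives. Finally, the map is an injective immersion along $w=0$, and it parametrizes $\W$ by Lemma \ref{leaves}.
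\end{proof}

\begin{corollary}\label{tame}
If $f$ is tame at $0$ and $\infty$, then $\W$ is real analytic, and after finitely many point blow-ups over $0$ and $\infty$ the series $\varphi$ defines a holomorphic map to $\PP^1$ near the proper transform of $L$. No blow-up over $0$ is needed if all $d_k$ vanish, and likewise over $\infty$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{gevrey} with $s=1$. By (\ref{annulus}), $h$ converges near $S$, and so does $\varphi$. Choose an integer $T$ with $d_k<Tk$ for all $k$. Then $(z,w/z^T)$ are coordinates along the proper transform of $L$ after $T$ point blow-ups over $0$. By (\ref{bern}), $u(\zeta,\lambda)=h(\zeta,\zeta^T\lambda)/\zeta$ is holomorphic for $|\zeta|<1$ and $|\lambda|<1/C_0$, with $u(\zeta,0)=1$. So $(\zeta,\lambda)\mapsto(\zeta u,\lambda u^{-T})$ is invertible near $\lambda=0$, and the first component of its inverse is $\varphi$ in these coordinates. If all $d_k$ vanish, invert $(\zeta,w)\mapsto(h,w)$ instead. The same applies at $\infty$. The maps obtained agree near $L$ on overlaps, because they have the same formal expansion.
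\end{proof}

\section{Proof of Theorem B.}\label{secB}

Assume the hypotheses of Theorem B, and write $F=P(z,w)+O(|w|^{a+1})$ with $P$ homogeneous of degree $a$ in $w$. Choose $v\in\C^{n-1}$ with $|v|\le1/2$ so that the entire function
\[
\Delta(\zeta)=\det D_wP(\zeta,v)
\]
is not identically zero, and so that $\Delta(0)\ne0$ if $f$ is nondegenerate at $0$. Put
\[
m=\ord_0\Delta,\qquad \sigma=\frac{(2a+2)m}{b-a}.
\]

\begin{proposition}\label{threshold}
If $\W$ is Gevrey of order $s<s_0$ near some point, then $d_k\le\sigma k$ for all $k$.
\end{proposition}

We will show that a single pole of higher order makes the series $h$ large just inside every arc of $S$, and that Gevrey regularity of order $s<s_0$ prevents this.

\subsection{Pushing leaves forward.}

Let
\[
\rho_k(\zeta)=\max_{1\le l\le k}\frac1l\log^+\|h_l(\zeta)\| .
\]
The next lemma is a finite order, quantitative version of the principle that a formal series converges if its pullback by a dominant map does \cite{Gab,EH}.

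\begin{lemma}\label{push}
There is $C$ such that for all $k\ge1$ and $0<|\zeta|\le1$,
\[
\rho_k(\zeta^b)\le a\rho_{ak}(\zeta)+C-(2a+2)\log|\Delta(\zeta)| .
\]
\end{lemma}

\begin{proof}
We may assume $\Delta(\zeta)\ne0$. Constants in this proof are independent of $k$ and $\zeta$. Fix $\varepsilon\le1/2$ so that (\ref{form}) is valid on $\{|z|\le2,|w|\le\varepsilon\}$, and put $r=\varepsilon e^{-\rho_{ak}(\zeta)}$. Let $H$ be the truncation of $h(\zeta,\cdot)$ at degree $ak$. Then $|H(w)|\le2$ for $|w|\le r$. Hence the functions
\[
X(\tau,x)=f_1(H(r\tau x),r\tau x),\qquad G(\tau,x)=(r\tau)^{-a}F(H(r\tau x),r\tau x)
\]
are holomorphic and uniformly bounded for $\tau\in\C$, $x\in\C^{n-1}$ with $|\tau|,|x|<1$. Moreover $G(0,x)=P(\zeta,x)$. By (\ref{inv}),
\begin{equation}\label{jet}
\zeta^b+\sum_{l=1}^k(r\tau)^{al}h_l\big(\zeta^b,G(\tau,x)\big)=X(\tau,x)+O(\tau^{ak+1}).
\end{equation}

The uniformly bounded map $(\tau,x)\mapsto(\tau,G(\tau,x))$ has Jacobian $\Delta(\zeta)$ at $(0,v)$, so the inverse of its derivative there has norm $O(1/|\Delta(\zeta)|)$. By the quantitative inverse function theorem, it has a holomorphic inverse $(\tau,y)\mapsto(\tau,x(\tau,y))$ on
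\[
|\tau|\le\delta,\quad |y-y_0|\le\delta,\qquad\text{where } y_0=P(\zeta,v),\quad \delta=c|\Delta(\zeta)|^2\le1 .
\]
Substitute $x(\tau,y)$ in (\ref{jet}) and estimate the coefficient of $\tau^{al}$. This gives $|h_l(\zeta^b,y)|\le C(r\delta)^{-al}$ for $|y-y_0|\le\delta$ and $l\le k$. For a unit vector $y'$, the number $h_l(\zeta^b,y')$ is the coefficient of $\lambda^l$ in $h_l(\zeta^b,y_0+\lambda y')$. Hence $\|h_l(\zeta^b)\|\le Cr^{-al}\delta^{-(a+1)l}$, and the lemma follows on taking logarithms.
\end{proof}

\begin{lemma}\label{lower}
Suppose $d_k>\sigma k$ for some $k$, and put $k_j=a^jk$. For each compact interval $I$ of length in $(0,2\pi]$ there are $c,C_I>0$ such that
\[
\max_{\theta\in I}\rho_{k_j}(e^{-t+i\theta})\ge c\,t\,k_j^{s_0-1}-C_I\qquad(j\ge1,\ t>0).
\]
\end{lemma}

\begin{proof}
Put $\sigma'=d_k/k$. There is $C'$ with $\rho_k(\xi)\ge-\sigma'\log|\xi|-C'$ for $0<|\xi|\le1$. Write $\Delta=\zeta^m\Delta_0$ and $E=C-(2a+2)\log|\Delta_0|$, where the constant $C$ of Lemma \ref{push} is enlarged so that $E\ge0$ on the closed unit disc. For $\zeta=e^{-t+i\theta}$, applying that lemma $j$ times gives
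\begin{align*}
\sigma'b^jt-C'\le\rho_k(\zeta^{b^j})
&\le a^j\rho_{k_j}(\zeta)+\sum_{l=0}^{j-1}a^{j-1-l}\Big((2a+2)mb^lt+E(\zeta^{b^l})\Big)\\
&\le a^j\rho_{k_j}(\zeta)+\sigma b^jt+\sum_{l=0}^{j-1}a^{j-1-l}E(\zeta^{b^l}).
\end{align*}
Since $E$ is nonnegative and superharmonic, the mean of $E(\zeta^{b^l})$ over $\theta\in I$ is at most $2\pi E(0)/|I|$. Average over $I$, divide by $a^j$, and use $\sigma'>\sigma$ and $(b/a)^j=(k_j/k)^{s_0-1}$.
\end{proof}

\subsection{Regularity near one point.}

We use the standard facts that Gevrey classes of order $s>1$ contain cutoff functions, are closed under composition, and satisfy the implicit function theorem \cite{K1}. Also, the solutions of an ordinary differential equation that is Gevrey of order $s$ are Gevrey of order $s$ in the initial data and parameters \cite{K2}. Take $r_0$ from Proposition \ref{gevrey}, applied with order $s_0$.

\begin{lemma}\label{local}
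Let $s>1$. Suppose that $\W$ is Gevrey of order $s$ near $(h(e^{i\theta_0},w_0),w_0)$, where $|w_0|<r_0$. Then $h(e^{i\theta},w)$ is Gevrey of order $s$ near $(\theta_0,0)$.
\end{lemma}

\begin{proof}
Let $\varrho$ be a real Gevrey defining function near the given point. Differentiating $\varrho(h,w)=0$ gives
\begin{equation}\label{ode}
\varrho_z\,\partial_w h+\varrho_w=0 .
\end{equation}
In particular $\varrho_z\ne0$, so the slice $\W\cap\{w=w_0\}$ has a regular Gevrey parametrization near this point. By Theorem A we can write it as $\tau\mapsto h(e^{i\theta(\tau)},w_0)$, with $\theta$ smooth, $\theta(0)=\theta_0$ and $\theta'\ne0$. Put $u(\tau,w)=h(e^{i\theta(\tau)},w)$. Along segments starting at $w_0$, (\ref{ode}) is an ordinary differential equation for $u$. Hence $u$ is Gevrey of order $s$ near $(0,w_0)$.

Multiply $u$ by a Gevrey cutoff in $\tau$ that has small support and equals $1$ near $0$. Let $\hat u(\xi,w)$ be the Fourier transform in $\tau$ of the product. It is holomorphic in $|w|<r_0$, uniformly bounded, and $O(e^{-c|\xi|^{1/s}})$ for $w$ near $w_0$. By the two-constants theorem, the last bound also holds for $w$ near $0$, with a smaller $c>0$. By Fourier inversion and Cauchy's estimates, $u$ is Gevrey of order $s$ near $(0,0)$. Since $u(\tau,0)=e^{i\theta(\tau)}$, so are $\theta(\tau)$ and its inverse.
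\end{proof}

\subsection{Completing the proof of Theorem B.}

\begin{proof}[Proof of Proposition \ref{threshold}]
We may assume $1<s<s_0$. By Lemma \ref{local} and Cauchy's estimates, there are a compact interval $I$ and $C_1\ge C_0$ such that
\[
\|\partial_\theta^qh_l(e^{i\theta})\|\le C_1^{l+q}q!^s\qquad(l\ge1,\ q\ge0)
\]
on a neighborhood of $I$. Suppose $d_k>\sigma k$ for some $k$. With the notation of Lemma \ref{lower}, fix $M$ so that $cM-C_I>\log(5C_1)$. Put
\[
t=Mk_j^{1-s_0},\qquad \varepsilon=2C_1t\,k_j^{s-1}.
\]
Both tend to $0$ as $j\to\infty$, and we take $j$ large.

Let $\theta\in I$, $1\le l\le k_j$ and $|y|=1$. Consider $\phi(\omega)=h_l(e^{i(\theta+\omega)},y)$ on the half-disc $\{|\omega|\le2t,\ \operatorname{Im}\omega\ge0\}$. Lemma \ref{poles} gives $td_l\le bMl$, so $|\phi|\le(C_1e^{2bM})^l$ there by (\ref{bern}). Let $\phi_0$ be the Taylor polynomial of $\phi$ at $0$ of degree $l-1$. Since $q!\le k_j^q$ for $q\le l$, we have
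\[
|\phi_0|\le C_1^l\sum_{q<l}\varepsilon^q\le2C_1^l
\]
on the half-disc, and Taylor's formula gives $|\phi-\phi_0|\le(C_1\varepsilon)^l$ on its diameter.

The harmonic measure of the diameter at $it$ is an absolute constant $\gamma>0$. By the two-constants theorem,
\[
|\phi(it)-\phi_0(it)|\le3(C_1\varepsilon^\gamma e^{2bM})^l\le3C_1^l
\]
once $j$ is large, uniformly in $\theta$, $l$ and $y$. Thus $|\phi(it)|\le5C_1^l$, and $\rho_{k_j}(e^{-t+i\theta})\le\log(5C_1)$ for all $\theta\in I$. This contradicts Lemma \ref{lower}.
\end{proof}

Suppose that alternative (ii) of Theorem B fails. By Lemma \ref{local} it fails at a point of $S$, so Proposition \ref{threshold} applies in both charts. Hence $f$ is tame at $0$ and $\infty$. If $f$ is nondegenerate at one of these points, then $\sigma=0$ there and the corresponding $d_k$ all vanish. Corollary \ref{tame} now gives (i). The two alternatives exclude each other because $s_0>1$. \qed

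\section{Proof of Theorem C.}\label{secC}

Now let $n=2$. Put $\OO=\C[[z,w]]$ and $J_j=\det Df^j$, and let $\ord$ denote the order at the origin. By Lemma \ref{poles}, Corollary \ref{tame} and Proposition \ref{threshold}, $\W$ is real analytic if and only if $f$ is tame at both fixed points. So Theorem C follows from Theorems A and B together with the next proposition, applied in both charts.

\begin{proposition}\label{equiv}
The following are equivalent.
\begin{itemize}
\item[(a)] $f$ is tame at $0$.
\item[(b)] There are $0\ne\chi\in\OO$ and $\delta>0$ with $\ord(\chi\circ f^j)\ge\delta b^j$ for all $j$.
\item[(c)] $\ord J_j\ge b^j-1$ for all $j$.
\item[(d)] Either $c_\infty(0)=b$, or $f^*D=bD$ for an irreducible germ of curve $D\ne L$ at the origin.
\end{itemize}
\end{proposition}

\subsection{Jacobians and valuations.}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
We use a classical inequality, which goes back to Tougeron \cite{Tou}. If $\Phi$ is a germ fixing the origin, with Jacobian $J\not\equiv0$, then
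\begin{equation}\label{cramer}
\ord(\chi\circ\Phi)\le(1+\ord J)\ord\chi .
\end{equation}
Indeed, for each partial derivative $\partial\chi$, Cramer's rule puts $J\cdot(\partial\chi)\circ\Phi$ in the ideal generated by the partial derivatives of $\chi\circ\Phi$. So $\ord(\chi\circ\Phi)\le1+\ord J+\ord((\partial\chi)\circ\Phi)$, and (\ref{cramer}) follows by induction on $\ord\chi$.

Applying (\ref{cramer}) $k$ times with $\Phi=f^j$ gives $\delta b^{jk}\le(1+\ord J_j)^k\ord\chi$. Take $k$-th roots and let $k\to\infty$.
\end{proof}

We always have $c_\infty(0)\le b$, since $f^j(z,0)=(z^{b^j},0)$. If $a\ge b$, all four conditions hold: (a) by Lemma \ref{poles}, (b) with $\chi=w$, hence (c), and (d) because (\ref{weight}) gives $\nu_b(\chi\circ f)\ge b\nu_b(\chi)$. So \emph{we assume $a<b$ for the rest of this section.}

Write $F=w^aU$ with $U(z,0)=cz^m+\cdots$ and $c\ne0$. Let $T>\max\{b,m\}$ be an integer. The terms of lowest $\nu_T$-weight in $f_1$ and $F$ are $z^b$ and $cz^mw^a$. Distinct monomials therefore pull back to series with distinct lowest terms. Since $m+aT\le bT$, it follows that $\nu_T(\chi\circ f)\le b\nu_T(\chi)$ for $\chi\in\OO$. Hence the valuations
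\begin{equation}\label{vj}
v_j(\chi)=b^{-j}\nu_T(\chi\circ f^j)
\end{equation}
decrease on $\OO$ to a possibly trivial valuation $v_\infty\ge0$, which satisfies $v_\infty(\chi\circ f)=bv_\infty(\chi)$. As $\ord\le\nu_T\le T\ord$, condition (b) says that $v_\infty(\chi)>0$ for some $\chi\neq0$.

\begin{proof}[Proof of (c)$\Rightarrow$(d)]
By the chain rule, $\nu_T(J_j)=\sum_{l<j}b^lv_l(J_1)$. If $v_\infty(J_1)=0$, this is $o(b^j)$, contrary to (c). So the prime ideal $\{v_\infty>0\}$ contains $J_1$. If it is the maximal ideal, then $c_\infty(0)=b$.

Otherwise it is generated by an irreducible factor $u$ of $J_1$, which may be taken convergent. Then $v_\infty$ is a multiple of the order of vanishing along $D=\{u=0\}$. Thus $u\circ f=u^bu'$ with $u\nmid u'$, and $D\ne L$ because $a\neq b$. Restricted to $L$, the functions $u\circ f$ and $u^b$ vanish to the same finite order at $0$. So $u'$ is a unit and $f^*D=bD$.
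\end{proof}

\subsection{A sufficient condition for tameness.}

\begin{lemma}\label{suff}
Let $\chi\in\OO$, and suppose that $\chi(z,0)$ has order $q$ with $1\le q<\infty$. If there is $t$ with $\nu_t(\chi\circ f^j)\ge qb^j$ for all $j$, then $f$ is tame at $0$.
\end{lemma}

\begin{proof}
After multiplying by a unit, we may assume $\chi(z,0)=z^q$. Then $\chi=\varphi^q(1+O(w))$ in $\C((z))[[w]]$, and so
\[
z^{-qb^j}\chi\circ f^j=e^{qb^j\psi}\big(1+O(w^{a^j})\big).
\]
The left side lies in $\RR_t$ and equals $1$ at $w=0$, so its logarithm lies in $\RR_t$. Thus $\psi\in\RR_t$ up to degree $a^j-1$, for every $j$.
\end{proof}

We recall some facts from \cite[\S1 and Theorem 4.2]{FJ2}. The valuations $\nu\colon\OO\to[0,\infty]$ that are trivial on $\C$ and satisfy $\min\{\nu(z),\nu(w)\}=1$ form a tree under the pointwise order, with infimum $\wedge$. Each irreducible $\chi$ defines a maximal element $\mu_\chi$. There is an increasing function $\alpha$ on the tree, the skewness, with
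\begin{equation}\label{skew}
\nu(\chi)=\alpha(\nu\wedge\mu_\chi)\ord\chi\qquad(\chi\text{ irreducible}).
\end{equation}
The number $\mu_w(\chi)$ is the order of $\chi(z,0)$. The valuations strictly below $\mu_w$ are the $\nu_t$ with $t\ge1$, and $\alpha(\nu_t)=t$. A valuation strictly below some $\mu_\chi$ is called quasimonomial, and it has finite skewness. Finally, there is a quasimonomial $\nu$ with
\begin{equation}\label{eigen}
\nu(\chi\circ f)\ge c_\infty(0)\,\nu(\chi)\qquad\text{for all }\chi .
\end{equation}
In the notation of \cite[Theorem 4.2]{FJ2}, this is $\nu_\star$ if $\nu_\star$ is quasimonomial, and $\nu_0$ otherwise.

\begin{proof}[Proof of (d)$\Rightarrow$(a)]
If $f^*D=bD$, Lemma \ref{suff} applies to an equation $\chi$ of $D$, with $t=q$.

Suppose $c_\infty(0)=b$. Take $\nu$ as in (\ref{eigen}) and write $\nu\wedge\mu_w=\nu_t$. If $\nu=\nu_t$, Lemma \ref{suff} applies to $\chi=z$. Otherwise choose an irreducible $\chi$ with $\mu_\chi>\nu$. Then $\mu_\chi\wedge\mu_w=\nu_t$, so (\ref{skew}) gives
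\[
q=\mu_w(\chi)=t\ord\chi,\qquad \nu(\chi)=\alpha(\nu)\ord\chi .
\]
For every irreducible $\xi$ we have
\[
\alpha(\nu_t\wedge\mu_\xi)=\min\{t,\alpha(\nu\wedge\mu_\xi)\}\ge\frac t{\alpha(\nu)}\,\alpha(\nu\wedge\mu_\xi).
\]
By (\ref{skew}) and factorization, $\nu_t\ge(t/\alpha(\nu))\nu$. Therefore
\[
\nu_t(\chi\circ f^j)\ge\frac t{\alpha(\nu)}\,b^j\nu(\chi)=qb^j ,
\]
and Lemma \ref{suff} applies again.
\end{proof}

\subsection{Continuation of the leaves.}\label{necessity}

It remains to prove (a)$\Rightarrow$(b). The idea is to view the family of leaves as a single disc over a non-Archimedean field, and to enlarge this disc by pushing it forward. We will show that, unless (b) holds for $\chi=w$, the enlarged discs have bounded degree over the $w$-axis. This yields an equation relating $z$, $w$ and $\varphi$, from which we read off $\chi$.

Assume (a), and take $T$ so large that $\psi\in\RR_{T-1}$. Write $\zeta=\varphi$ and $K=\C((\zeta))$, so that $\C((z))[[w]]=K[[w]]$. The map $f^*$ is an injective endomorphism of this ring, and it acts on $K$ by $\zeta\mapsto\zeta^b$. By (\ref{inverse}), the functions $\nu_{T-1}$ and $\nu_T$ are the same in the coordinates $(z,w)$ and $(\zeta,w)$. We use (\ref{vj}) to define $v_j$ on $K[[w]]$ as well.

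For $t\in\mathbb Q$ and $0\ne y\in wK[[w]]$, let
\[
\A_t(y)=\Big\{\sum_{k\geq0} c_ky^k : c_k\in K,\ \ord_\zeta c_k+kt\to\infty\Big\}\subset K[[w]] .
\]
This is the ring of functions on a closed disc over $K$. It is complete for the Gauss valuation $v(\sum c_ky^k)=\min_k(\ord_\zeta c_k+kt)$. The \emph{degree} of a nonzero element is the largest $k$ at which the minimum is attained. We need two standard consequences of Weierstrass division. (See \cite[\S5.2]{BGR} for $t=0$; the proofs are the same for other $t$.)
\begin{itemize}
\item[(W1)] $\A_t(y)$ is a principal ideal domain, and $\dim_K\A_t(y)/(u)=\deg u$ for $u\neq0$. A unit with constant term $1$ has the form $1+u$ with $v(u)>0$.
\item[(W2)] Let $0\ne u\in y\A_t(y)$ have degree $d$. Then $\A_{v(u)}(u)$ is isometrically contained in $\A_t(y)$, which is a free module over it with basis $1,y,\dots,y^{d-1}$. This basis is orthogonal: the valuation of a linear combination is the minimum of the valuations of its terms.
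\end{itemize}

Put
\[
\tau_j=v_j(w)>0,\qquad A_j=\A_{\tau_j}(w).
\]
Then $A_{j+1}\subset A_j$. Also $\OO\subset\RR_{T-1}\subset A_0$, and the Gauss valuation of $A_0$ is $\nu_T$. Let $B_j$ be the integral closure of $A_j[z]$ in its field of fractions. Then $B_{j+1}\subset B_j\subset B_0=A_0$.

\begin{lemma}\label{disc}
There are $t_j\in\mathbb Q$ and $y_j=w+O(w^2)\in K[[w]]$ with $B_j=\A_{t_j}(y_j)$. The Gauss valuation of this ring is $v_j$.
\end{lemma}

\begin{proof}
Put $\iota=(f^j)^*$, $z_j=\iota z$, $w_j=\iota w$ and $A'=\A_{b^j\tau_j}(w_j)$. The group $\Gamma$ of $b^j$-th roots of unity acts on $K[[w_j]]$ by multiplying $\zeta$ and fixing $w_j$. Its ring of invariants is $\iota(K[[w]])$. The ring $A'=(\iota A_j)[\zeta]$ is finite over $\iota A_j$, and by (W2) the ring $A_0$ is finite and free over $A'$.

Let $B'$ be the integral closure of $A'[z_j]$ in its field of fractions. It is contained in the integrally closed rings $A_0$ and $K[[w_j]]$, and it is preserved by $\Gamma$. Being finite over $A'$, it is a Dedekind domain. Moreover $B'=A_0\cap\Frac B'$ is defined in $A_0$ by $A'$-linear equations, so it is closed. Finally, $\Frac B'=\Frac(\iota B_j)(\zeta)$ has degree at most $b^j$ over $\Frac(\iota B_j)$. The latter is therefore the fixed field of $\Gamma$, and $(B')^\Gamma=\iota B_j$.

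We first show, as in L\"uroth's theorem, that $B'$ is the ring of a disc. Let $d$ be the rank of $A_0$ over $B'$, and let $Y\in B'$ be the norm of $w$. The maximal ideals $wA_0$ and $\mathfrak n=B'\cap wA_0$ both have residue field $K$, so $YB'=\mathfrak n$. Since $A_0$ is projective over $B'$, we get $\dim_KA_0/YA_0=d$. Put $t'=\nu_T(Y)$. By (W1) and (W2), $A_0$ has rank $d$ over $\A_{t'}(Y)$. This ring is integrally closed, and it lies in $B'$ because $B'$ is closed. Comparing ranks gives $B'=\A_{t'}(Y)$.

Next we make $Y$ invariant. As $Y$ divides $w_j$ in $B'\subset K[[w_j]]$, we can multiply it by an element of $K^*$, changing $t'$ accordingly, to get $Y=w_j+O(w_j^2)$. For $\gamma\in\Gamma$, the element $\gamma Y$ also generates $\mathfrak n$. So $\gamma Y/Y$ is a unit of $B'$ with constant term $1$. By (W1), the average of the $\gamma Y$ has the form $Y(1+u)$ with $u\in\mathfrak n$ and $\nu_T(u)>0$. By (W2) we may replace $Y$ by this average.

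Now $Y=\iota y_j$ for some $y_j=w+O(w^2)$. Taking invariants in $B'=\A_{t'}(Y)$ gives $B_j=\A_{t_j}(y_j)$ with $t_j=t'/b^j$. The Gauss valuation of $B'$ is $\nu_T$ by (W2), so that of $B_j$ is $b^{-j}\nu_T\circ\iota=v_j$.
\end{proof}

\begin{lemma}\label{nested}
\begin{itemize}
\item[(i)] If $l\ge j$, then $t_l\le t_j$, and $y_l=y_j(1+u)$ for some $u\in B_j$ with $v_j(u)>0$.
\item[(ii)] $f^*B_{j+1}\subset B_j$, and $v_j(f^*u)=bv_{j+1}(u)$ for $u\in B_{j+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $t=v_j(y_l)$. If $t<t_l$, choose integers $i$ and $k\geq1$ with $i+kt<0<i+kt_l$. Then $1-\zeta^iy_l^k$ is a unit of $B_l$ but not of $B_j$, which is impossible. So $t\ge t_l$ and
\[
B_l\subset\A_t(y_l)\subset B_j .
\]
The middle ring contains $K[w]$ and $z$, is closed in $B_j$, and is integrally closed. By (W2), the closure of $K[w]$ in $B_j$ is $A_j$. So the middle ring is all of $B_j$, and $y_l$ has degree $1$ in $B_j$. Since $y_l=y_j+O(y_j^2)$, this gives the stated form of $y_l$, and $t=t_j$.

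(ii) The identity for the valuations follows from (\ref{vj}). Since $v_j(z),v_j(w)>0$, the complete ring $B_j$ contains $\OO$, and hence $f^*z$ and $f^*w$. As $v_j(f^*w)=b\tau_{j+1}$, it also contains $f^*A_{j+1}$. Being integrally closed, it contains $f^*B_{j+1}$.
\end{proof}

\subsection{Completing the proof of Theorem C.}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
If $v_\infty(w)>0$, take $\chi=w$. So assume $\tau_j\to0$.

For $0\ne u=\sum c_ky_j^k\in B_j$, let
\[
\Lambda_u(t)=\min_k(\ord_\zeta c_k+kt)\qquad(t\ge t_j).
\]
This function is concave and has finitely many affine pieces $i+kt$, with $i,k$ integers and $k\ge0$. By Lemma \ref{nested}(i) and (W2), it does not change if $u$ is expanded in $y_l$ with $l\ge j$.

Since $w=y_j+O(y_j^2)$, we have $t_j\ge\tau_j>0$. So $t_j$ decreases to a limit $t_\infty\ge0$. The positive numbers $\Lambda_w(t_j)=\tau_j$ tend to $0$, so $t_j>t_\infty$ for all $j$. Thus $\Lambda_w$ is defined and positive on $(t_\infty,\infty)$, and it tends to $0$ at $t_\infty$.

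\smallskip
\emph{Step 1: $t_\infty$ is rational.} Put $Y_j=f^*y_{j+1}\in B_j$. By Lemma \ref{nested}, for $l\ge j$ we have $Y_l=Y_j(1+u)$ with $u\in B_j$ and $v_j(u)>0$. So the functions $\Lambda_{Y_j}$ are restrictions of one concave function $\Lambda$ on $(t_\infty,\infty)$, and
\[
\Lambda(t_j)=v_j(Y_j)=bt_{j+1}.
\]
Suppose $\Lambda$ had slope at least $b$ somewhere. By concavity it would have slope at least $b$ near $t_\infty$. Then $t_{j+1}-t_{j+2}\ge t_j-t_{j+1}$ for all large $j$, which is impossible for a convergent decreasing sequence that is not eventually constant. So all slopes lie in $\{0,\dots,b-1\}$, and $\Lambda$ equals a single piece $i+kt$ near $t_\infty$. Passing to the limit gives $bt_\infty=i+kt_\infty$. Hence $t_\infty\in\frac1q\mathbb Z$, with $q=b-k\ge1$.

\smallskip
\emph{Step 2: the rank of $B_j$ over $A_j$ is eventually constant.} Consider a piece $i+kt$ of $\Lambda_w$ on which $\Lambda_w$ takes a value below $1/q$. Then $i+kt_\infty<1/q$. By concavity $i+kt\ge\Lambda_w(t)>0$ for all $t>t_\infty$, so $i+kt_\infty\ge0$. Since this number lies in $\frac1q\mathbb Z$, it is zero. By continuity all such pieces coincide, and $\Lambda_w(t)=e(t-t_\infty)$ near $t_\infty$ for one integer $e\ge1$.

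Expanding $w$ in some $y_l$ with $t_l<t_j$, we see that its degree in $B_j$ is the left slope of $\Lambda_w$ at $t_j$. By (W2), $B_j$ has rank $e$ over $A_j$ for all large $j$.

\smallskip
\emph{Step 3: construction of $\chi$.} For large $j$, the minimal polynomial $\Pi$ of $z$ over $\Frac A_j$ has degree $e$. These fields are nested, so $\Pi$ does not depend on $j$. It is the characteristic polynomial of multiplication by $z$ on the $A_j$-module $B_j$. This module has an orthogonal basis and $v_j(z)\ge0$, so each coefficient $\sum c_kw^k$ of $\Pi$ satisfies $\ord_\zeta c_k+k\tau_j\ge0$ for all $k$. Letting $j\to\infty$ gives $\Pi\in\C[[\zeta,w]][Z]$.

Write $\Pi=\Pi(\zeta,w,Z)$ and put $\chi=\Pi(0,w,z)\in\OO$. This is nonzero because $\Pi$ is monic. Since $\Pi(\zeta,w,z)=0$, we have $\chi\in\zeta\,\C[[\zeta,w]][z]$. Therefore $v_j(\chi)\ge v_j(\zeta)=1$ for all $j$, which gives (b).
\end{proof}

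This proves Proposition \ref{equiv} and Theorem C.

\section{Examples.}\label{examples}

\subsection{Analytic stable manifolds with $a<b$.}

For $2\le a<b$, the map
\[
f(z,w)=(z^b+w^b,\ z^{b-a}w^a)
\]
extends to an endomorphism of $\PP^2$, and $L=\{w=0\}$ is transversally superattracting of degree $a$. At the origin $c_\infty=b$. The other superattracting fixed point of $L$ lies on the line at infinity $D$, which satisfies $f^*D=bD$. By Theorem C, $\W$ is real analytic.

The blow-ups in Theorem B are needed here. If $\varphi=z+cw+\cdots$ were holomorphic at the origin, the terms of degree $b$ in $\varphi\circ f=\varphi^b$ would give $z^b+w^b+cz^{b-a}w^a=(z+cw)^b$. This forces both $c=0$ and $c^b=1$.

\subsection{Sharpness.}\label{sharp}

For $n\ge2$ and $2\le a<b$, consider the self-map
\[
f(z,w)=(z^b+w_1,\ w_1^a,\dots,w_{n-1}^a)
\]
of $\PP^1\times\C^{n-1}$. It is nondegenerate at the origin. If $\W$ were real analytic, $\varphi$ would be holomorphic there by Theorem B. But then $\varphi\circ f$ would have linear part $w_1$, while $\varphi^b$ has none. So $\W$ is nowhere Gevrey of order less than $\log b/\log a$, and Theorem A is sharp.

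Now take $n=2$ in this example, and form the product with the map $y\mapsto y^e$ of $\C$. The new stable manifold is the old one times a disc, so its regularity is unchanged. If $a\ge3$ and $e=2$, the transversal degree becomes $2$, and the best Gevrey order lies strictly between $1$ and $\log b/\log2$. So Theorem B fails without nondegeneracy. If $e=b$, condition (ii) of Theorem C holds although the stable manifold is not analytic. So Theorem C fails for degenerate maps in dimension $3$.

\subsection{The examples of Kaschner and Roeder.}\label{MK}

In affine coordinates, the Migdal--Kadanoff map of \cite[\S4]{KR} is
\[
R(z,w)=\left(\frac{(z^2+w^2)^2}{(1+w^2)^2},\ \frac{w^2(1+z)^2}{(1+w^2)^2}\right),
\]
with $a=2$ and $b=4$. At the origin its Jacobian is a unit times $w(z^2+w^2)(z-w^2)$. These three factors have orders $1,2,1$, and their pullbacks by $R$ have orders $2,4,4$. Thus $\ord\det DR^2=14<4^2-1$. By Theorem C, the best Gevrey order of the stable manifold is $2$ at every point.

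The second map in \cite[\S4]{KR} is $f(z,w)=(z^3+2wz^2,w^2)$, with Jacobian $2zw(3z+4w)$. The orders of $J_1,\dots,J_4$ at the origin are $3,10,26,62$, and $62<3^4-1$. The best Gevrey order is therefore $\log3/\log2$ at every point.

\section{Physical interpretation.}\label{physics}

For the Ising model on the Diamond Hierarchical Lattice, the locus of phase transitions in the complex variables $(z,t)$ is the support of the limiting distribution of Lee--Yang--Fisher zeros. For small $|t|$, this locus is the preimage of the stable manifold of the map $R$ of \S\ref{MK} under $(z,t)\mapsto(z^{-2},t/z)$; see \cite{BLR} and \cite[\S\S4--5]{KR}. That map is a local biholomorphism near $\{|z|=1,\ t=0\}$, so we obtain the following sharpening of \cite[Corollary 5.1]{KR}.

\begin{corollary}
For small complex $t$, the locus of phase transitions of this model is a Gevrey hypersurface of order $2$, and it is of no smaller Gevrey order near any of its points.
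\end{corollary}

\end{document}
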